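\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,mathtools}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fV}{\mathfrak V}

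\title[Two-weight Riesz transforms on rough curves]
{Two-weight Riesz transforms on rough curves:\\
stability, compactness and the square-Dini threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine how the two-weight inequality for the Riesz transform of homogeneity $-1$ on a curve in $\R^n$ depends on the regularity of the curve. The two measures are arbitrary measures on the parameter line and may share point masses. For every concave modulus $\vartheta$, the inequality holds uniformly on the $C^{1,\vartheta}$ curves if and only if it holds on a line and a positive bilinear maximal operator is bounded. For Lipschitz curves only the positive condition remains. Thus the Cauchy integrals on Lipschitz graphs control every Calder\'on--Zygmund operator on the line, and the two-weight inequality for the Hilbert transform is stable under bi-Lipschitz maps exactly when it follows from sparse domination.

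On $L^2$, boundedness and the exact essential norm are independent of the $C^{1,\vartheta}$ arc, for all pairs of measures, if and only if $\int_0^1\vartheta(t)^2\,dt/t<\infty$. We also treat generic $C^1$ curves and compactness on Lipschitz curves. The main tool is a sharp pointwise inequality for a product of two Poisson integrals.
\end{abstract}
\maketitle

\section{Introduction}

The two-weight problem for a singular integral is to describe the pairs of positive measures $(\sigma,\omega)$ for which the operator carries $L^2(\sigma)$ into $L^2(\omega)$. For the Hilbert transform the answer is a $T1$ theorem. It is due to Lacey, Sawyer, Shen and Uriarte-Tuero \cite{LSSU} and Lacey \cite{LaceyII}, and to Hyt\"onen \cite{Hytonen} when there are common atoms. Sawyer, Shen and Uriarte-Tuero \cite{SSU} extended it to fractional Riesz transforms with one measure on a $C^{1,\delta}$ curve. Li, Shen, Sawyer and Wick \cite{LSSW} lowered the regularity to $C^{1,\mathrm{Dini}}$, and Li, Shen, Wen, Wick and Wu \cite{LSWWW} characterized compactness in that setting. For the kernel of homogeneity $-1$ and continuous densities, \cite[Theorem~1.2]{LSWWW} computes the essential norm and shows that it does not see the shape of a Dini curve.

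In all these results the curve is a perturbation of a line. For arclength measure much less is needed: the Cauchy integral is bounded on every Lipschitz graph, by the theorems of Calder\'on \cite{Calderon} and Coifman, McIntosh and Meyer \cite{CMM}. Two questions arise. How much regularity makes the two-weight theory of a curve the same as that of a line? Below that regularity, which pairs of measures satisfy the theorem of Coifman, McIntosh and Meyer?

We answer both questions for the kernel of homogeneity $-1$, with both measures carried by the curve. This is the order $\alpha=n-1$ in the notation of \cite{LSWWW}. We do not treat the other orders, or a target measure off the curve.

\subsection{Stable and unstable two-weight inequalities}

Two kinds of conditions occur in two-weight theory. Testing conditions are necessary and sufficient, but they involve the operator and can rest on delicate cancellation. Lacey, Sawyer and Uriarte-Tuero \cite{LSU} constructed a bounded pair for the Hilbert transform by placing the atoms of one measure at the zeros of the transform of the other. Alexis, Luna-Garcia, Sawyer and Uriarte-Tuero \cite{ALSU} studied the stability of two-weight inequalities under bi-Lipschitz changes of variable, and showed that it can fail even for doubling weights.

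Conditions of the second kind bound the positive sparse operators, which dominate Calder\'on--Zygmund operators \cite{LaceyA2,Lerner}. They are stable, but for a given singular integral they are in general only sufficient. We show that on the line the gap between the two kinds of conditions is exactly the failure of stability.

\subsection{The main theorem}

Let $\sigma,\omega$ be locally finite positive Borel measures on $\R$, and let $1<p,q<\infty$. For a bi-Lipschitz map $\Phi:\R\to\R^n$, $n\geq1$, put
$$
 K_\Phi(s,t)=\frac{\Phi(t)-\Phi(s)}{|\Phi(t)-\Phi(s)|^2},\qquad K_0(s,t)=\frac1{t-s}.
$$
Up to a constant factor, $K_\Phi$ is the Riesz kernel for the image measures $\Phi_\#\sigma$ and $\Phi_\#\omega$. For $n=2$ it is the conjugate of the Cauchy kernel. Fix a smooth function $\eta$ that vanishes on $[0,1/2]$ and equals one on $[1,\infty)$, and define
$$
 T_{\Phi,\varepsilon}f(t)=\int\eta\Bigl(\frac{|\Phi(t)-\Phi(s)|}{\varepsilon}\Bigr)K_\Phi(s,t)f(s)\,d\sigma(s),
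 \qquad
 \fN(\Phi)=\sup_{\varepsilon>0}\|T_{\Phi,\varepsilon}\|_{L^p(\sigma)\to L^q(\omega)}.
$$
For the identity map of $\R$ we write $H_\varepsilon$ and $\fH$. Thus $\fH$ is the two-weight norm of the Hilbert transform.

A \emph{modulus} is a concave nondecreasing function $\vartheta:(0,\infty)\to(0,1]$. It need not vanish at the origin. For $L>1$, let $\cC(\vartheta,L)$ consist of the $L$-bi-Lipschitz maps $\Phi:\R\to\R^n$ whose derivative has a Borel representative with
$$
 |\Phi'|\leq L,\qquad |\Phi'(s)-\Phi'(t)|\leq2L\,\vartheta(|s-t|)\quad(s\neq t).
$$
For $\vartheta\equiv1$ these are all the $L$-bi-Lipschitz maps.

For finite positive measures $F,G$ on $\R$, define
$$
 \cM_\vartheta(F,G)(x)=\sup_{I\ni x}\frac{\vartheta(|I|)}{|I|^2}\,(F\times G)\{(s,t)\in I\times I:s\neq t\},
 \qquad
 \cS_\vartheta(F,G)=\int_\R\cM_\vartheta(F,G)\,dx,
$$
where $I$ ranges over bounded intervals. If there are no common atoms, the product mass is $F(I)G(I)$. Then $\cM_1$ is the bilinear maximal function of \cite{LOPTT}, and $\cS_1$ is comparable to the supremum of the sparse forms, see \cite{CDO}. Let $\fS_\vartheta=\fS_\vartheta(\sigma,\omega)$ be the best constant in
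$$
 \cS_\vartheta(f\sigma,g\omega)\leq\fS_\vartheta\|f\|_{L^p(\sigma)}\|g\|_{L^{q'}(\omega)}
$$
for nonnegative bounded $f,g$ of compact support. No cancellation enters this constant. For $p=q=2$ it can be tested on intervals, see Remark~\ref{rem:testing}.

\begin{theorem}\label{thm:main}
Let $n\geq1$, $L>1$ and $1<p,q<\infty$. For every modulus $\vartheta$ and all locally finite positive measures $\sigma,\omega$, with common atoms allowed,
\begin{equation}\label{eq:main}
 \sup_{\Phi\in\cC(\vartheta,L)}\fN(\Phi)\approx\fH+\fS_\vartheta .
\end{equation}
The constants depend only on $n,L,\eta$. If $n\geq2$, the supremum may be restricted to planar graphs, or to planar curves parametrized by arclength. If $\vartheta\equiv1$, the term $\fH$ may be omitted.
\end{theorem}

Call $K$ a \emph{normalized Calder\'on--Zygmund kernel} if it is locally Lipschitz off the diagonal, $|K|\leq|t-s|^{-1}$, $|\nabla K|\leq|t-s|^{-2}$, and its sharp truncations have norm at most one on $L^2(dx)$.

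\begin{corollary}\label{cor:universal}
Fix $L>1$. The following are equivalent, with comparable bounds from $L^p(\sigma)$ to $L^q(\omega)$.
\begin{enumerate}
\item The Cauchy integrals on the graphs with Lipschitz constant at most $L-1$ are uniformly bounded.
\item The Hilbert transform is uniformly bounded for the pairs $(\phi_\#\sigma,\phi_\#\omega)$, where $\phi$ ranges over the $L$-bi-Lipschitz homeomorphisms of $\R$.
\item The smooth truncations of all normalized Calder\'on--Zygmund kernels are uniformly bounded.
\item $\fS_1<\infty$.
\end{enumerate}
\end{corollary}

The implication from (4) to (3) is sparse domination. Its converse is elementary, because a smoothed sparse operator is itself a Calder\'on--Zygmund operator. The new point is that the antisymmetric kernels in (1) or (2) already force (4). In particular, (4) is the weakest sufficient condition for the Hilbert transform that is stable under bi-Lipschitz maps.

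\subsection*{Outline of the proof}

The derivative of $K_\Phi$ at a line is a multiple of Calder\'on's first commutator $(t-s)^{-2}\int_s^ta$, where $a$ is bounded. If $F,G$ have disjoint compact supports, the pairing of this kernel with $F\times G$ equals $\int ah\,dx$, where
$$
 h(x)=\iint_{s<x<t}\frac{dF(s)\,dG(t)}{(t-s)^2}-\iint_{t<x<s}\frac{dF(s)\,dG(t)}{(t-s)^2}.
$$
We therefore need a lower bound for $\|h\|_1$, although the two terms of $h$ may cancel. Let $P_y$ denote convolution with the Poisson kernel.

\begin{theorem}\label{thm:poisson}
If $F,G$ are finite positive measures with disjoint compact supports, then
$$
 \sqrt{P_yF(x)\,P_yG(x)}\leq P_y\bigl(\sqrt{|h|}\bigr)(x)\qquad(x\in\R,\ y>0).
$$
The constant one is sharp. Consequently $\cS_1(F,G)\leq C\|h\|_1$.
\end{theorem}

If $F$ is replaced by Lebesgue measure, then $h$ formally becomes the Hilbert transform of $G$. Theorem~\ref{thm:poisson} is thus a bilinear form of the classical fact that a positive function with integrable Hilbert transform is locally in $L\log L$, see \cite{SteinLlogL}. As in the method of Stein and Weiss \cite{SteinWeiss}, we find a subharmonic function whose homogeneity is less than one. In our case it is the Carnot--Carath\'eodory distance of the Heisenberg group \cite{Gaveau,BGG}, evaluated on the product of the two Poisson integrals and a conjugate function.

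Using the same subharmonic function above each horizontal line produces a direction $a$ with the prescribed modulus. The upper bound in \eqref{eq:main} follows from Lerner's stopping argument \cite{Lerner}, with the tangent frozen on each stopping interval. That upper bound also absorbs the nonlinear terms in the lower bound.

\subsection{The square-Dini threshold}

In the next two theorems $p=q=2$, and $\sigma,\omega$ are supported in $[0,1]$. When $\fN(\Phi)<\infty$, the truncations have a weak operator limit $T_\Phi$ by \cite[Proposition~3.1]{LSWWW}. For the identity map we denote it by $H$. If $\vartheta(0+)=0$, a \emph{$C^{1,\vartheta}$ arc} is an injective $C^1$ map $\Phi:[0,1]\to\R^n$ with $|\Phi'|=1$ and $|\Phi'(s)-\Phi'(t)|\leq C\vartheta(|s-t|)$.

\begin{theorem}\label{thm:dini}
Let $\vartheta$ be a modulus with $\vartheta(0+)=0$.
\begin{enumerate}
\item Suppose that $\int_0^1\vartheta(t)^2\,dt/t<\infty$, and let $\Phi$ be a $C^{1,\vartheta}$ arc. For every pair $\sigma,\omega$, we have $\fN(\Phi)<\infty$ if and only if $\fH<\infty$. In that case $T_\Phi-\Phi'H$ is compact, and
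$$
 \|T_\Phi\|_{\ess}=\|H\|_{\ess}.
$$
\item Suppose that $\int_0^1\vartheta(t)^2\,dt/t=\infty$. There are a planar $C^{1,\vartheta}$ arc $\Phi$ and a pair $\sigma,\omega$ for which $H$ is compact and $\fN(\Phi)=\infty$.
\end{enumerate}
\end{theorem}

So the independence of shape found in \cite{LSWWW} holds for arbitrary measures, and its exact threshold is the square-Dini condition. On these arcs boundedness is characterized by the $T1$ theorem of \cite{Hytonen}.

\subsection{Generic and Lipschitz curves}

Below the threshold, the positive condition governs the typical curve. Define
$$
 \fV_0=\lim_{r\to0^+}\ \sup_{|D|\leq r}\fS_1(\one_D\sigma,\one_D\omega),
$$
where $D$ ranges over intervals.

\begin{theorem}\label{thm:generic}
Let $n\geq1$ and $L>1$.
\begin{enumerate}
\item If $\fS_1=\infty$, then $\fN(\Phi)=\infty$ for all $\Phi$ outside a meagre subset of the space of regular $C^1$ embeddings of $[0,1]$ in $\R^n$.
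\item If $\fS_1<\infty$, then $\|T_\Phi\|_{\ess}=\|H\|_{\ess}$ for every $C^1$ arc parametrized by arclength, and
$$
 \sup_{\Phi\in\cC(1,L)}\|T_\Phi\|_{\ess}\approx\fV_0 .
$$
In particular, $T_\Phi$ is then compact for every bi-Lipschitz $\Phi$ if and only if $\fV_0=0$.
\end{enumerate}
\end{theorem}

Section~\ref{sec:separated} reduces the norms to separated supports. Sections~\ref{sec:poisson} and \ref{sec:upper} contain the lower and upper estimates, and Section~\ref{sec:main} combines them to prove Theorem~\ref{thm:main}. Theorems~\ref{thm:dini} and \ref{thm:generic} are proved in Sections~\ref{sec:dini} and \ref{sec:generic}.

\section{Separated supports}\label{sec:separated}

We call $(F,G)$ a \emph{separated pair} if $F,G$ are finite positive measures with disjoint compact supports. For such a pair $\cS_\vartheta(F,G)<\infty$, since only intervals meeting both supports contribute. Let $K$ be a scalar or vector Borel kernel that is bounded on each set $\{|t-s|\geq\delta\}$, $\delta>0$. Put
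$$
 \|K\|_{F,G}=\sup_{|f|,|g|\leq1}\left|\iint K(s,t)f(s)g(t)\,dF(s)\,dG(t)\right|,
$$
the supremum being over complex Borel functions. Nonnegative bounded functions $f,g$ form an \emph{admissible pair} if they vanish outside disjoint compact sets and $\|f\|_{L^p(\sigma)},\|g\|_{L^{q'}(\omega)}\leq1$. Let $[K]$ be the supremum of $\|K\|_{f\sigma,g\omega}$ over admissible pairs.

The first two parts of the following lemma are in the spirit of Liaw and Treil \cite{LiawTreil}.

\begin{lemma}\label{lem:separated}
\leavevmode
\begin{enumerate}
\item A bounded scalar kernel $k$ that vanishes on the diagonal has norm at most $4[k]$ from $L^p(\sigma)$ to $L^q(\omega)$.
\item If $\Phi$ is bi-Lipschitz, the supremum over $\varepsilon$ of the norms of the kernels $\eta(|\Phi(t)-\Phi(s)|/\varepsilon)K(s,t)$ is comparable to $[K]$, with constants depending only on $\eta$ and the dimensions. In particular, $\fN(\Phi)\approx[K_\Phi]$ and $\fH\approx[K_0]$.
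\item $\fS_\vartheta\leq4\sup\cS_\vartheta(f\sigma,g\omega)$, with the supremum over admissible pairs.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f,g$ be bounded and compactly supported. Form a random set $Z_j$ by selecting each dyadic interval of length $2^{-j}$ independently with probability $1/2$. If $s\neq t$, then for large $j$ the event $\{s\in Z_j,\ t\notin Z_j\}$ has probability $1/4$. By dominated convergence,
$$
 \iint kfg\,d\sigma\,d\omega
 =\lim_{j\to\infty}4\,\mathbb E\iint k(s,t)(\one_{Z_j}f)(s)(\one_{Z_j^c}g)(t)\,d\sigma(s)\,d\omega(t).
$$
By inner regularity, each integral on the right has modulus at most $[k]\|f\|_p\|g\|_{q'}$. This proves (1).

The function $z\mapsto\eta(|z|/\varepsilon)$ is one minus a dilate of a test function. It therefore equals $\int e^{i\xi\cdot z}\,d\mu_\varepsilon(\xi)$ with $\|\mu_\varepsilon\|\leq C_\eta$. Multiplying $K$ by $e^{i\xi\cdot\Phi(t)}e^{-i\xi\cdot\Phi(s)}$ does not change $[K]$. So each truncated kernel $k$ satisfies $[k]\leq C_\eta[K]$, and (1) applies to its components. Conversely, the cutoff equals one on the supports of an admissible pair when $\varepsilon$ is small. This proves (2).

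In the definition of $\cM_\vartheta$ it suffices to use open intervals with rational endpoints. By monotone convergence, $\cS_\vartheta(F,G)$ is the supremum of $\iint k\,dF\,dG$ over the kernels
$$
 k(s,t)=\one_{\{s\neq t\}}\sum_I\frac{\vartheta(|I|)\,|E_I|}{|I|^2}\one_I(s)\one_I(t),
$$
where the sum is finite and the measurable sets $E_I\subset I$ are pairwise disjoint. Applying (1) to these kernels gives (3).
\end{proof}

For a locally integrable function $\beta$ and $s\neq t$, we write
$$
 \beta_{s,t}=\frac1{t-s}\int_s^t\beta(x)\,dx .
$$
We use repeatedly that $\vartheta(\lambda t)\leq\lambda\vartheta(t)$ for $\lambda\geq1$, by concavity.

\section{A reverse inequality for Poisson integrals}\label{sec:poisson}

Throughout this section $(F,G)$ is a separated pair of nonzero measures, and $\delta$ is the distance between their supports.

\subsection{A conjugate function}

For $z=x+iy$ with $y>0$, let
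$$
 u(z)=\int\frac{y\,dF(s)}{|z-s|^2},\qquad
 v(z)=\int\frac{y\,dG(t)}{|z-t|^2},\qquad U=uv .
$$
Thus $u=\pi P_yF$ and $v=\pi P_yG$. The signed angle subtended at $z$ by the segment from $s$ to $t$ is
$$
 \theta=\theta(z;s,t)=\arg\frac{z-t}{z-s}=\int_s^t\frac{y\,d\xi}{|z-\xi|^2}\in(-\pi,\pi).
$$
Taking the imaginary part of $(z-t)\overline{(z-s)}$ gives
\begin{equation}\label{eq:angle}
 \sin\theta=\frac{y(t-s)}{|z-s||z-t|},\qquad
 e^{i\theta}\sin\theta=\frac{y(t-s)}{(z-s)\overline{(z-t)}} .
\end{equation}
The first identity gives the formula for $U$ below, and we define $\Psi$ by the second formula:
$$
 U=\iint\frac{\sin^2\theta}{(t-s)^2}\,dF(s)\,dG(t),\qquad
 \Psi=\iint\frac{\theta-\sin\theta\cos\theta}{(t-s)^2}\,dF(s)\,dG(t).
$$
Both functions are smooth and bounded in the upper half-plane.

\begin{lemma}\label{lem:system}
The functions $U$ and $\Psi$ satisfy
$$
 2U\Delta U=|\nabla U|^2-|\nabla\Psi|^2,\qquad U\Delta\Psi=\nabla U\cdot\nabla\Psi .
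$$
\end{lemma}

\begin{proof}
Let $J$ be the rotation by $\pi/2$. We claim that
\begin{equation}\label{eq:conjugate}
 \nabla\Psi=J(v\nabla u-u\nabla v)=U\,J\nabla\log(u/v).
\end{equation}
The first equality is bilinear in $(F,G)$, so it suffices to check it for $F=\delta_s$ and $G=\delta_t$. In that case $\nabla\Psi=2U\nabla\theta$ and $\log(u/v)=2\log(|z-t|/|z-s|)$. The claim is then the Cauchy--Riemann system for $\log\frac{z-t}{z-s}$.

By \eqref{eq:conjugate}, $|\nabla U|^2-|\nabla\Psi|^2=4U\,\nabla u\cdot\nabla v=2U\Delta U$. The field $J\nabla\log(u/v)$ has no divergence, so taking the divergence of \eqref{eq:conjugate} gives the second equation.
\end{proof}

\subsection{A subharmonic function}

Let $c(\kappa)=\kappa\cot\kappa$ for $|\kappa|<\pi$, with $c(0)=1$. Define
$$
 W=\max_{|\kappa|<\pi}\bigl(\kappa\Psi+c(\kappa)U\bigr).
$$
Up to normalization, this is the formula for the squared distance from the origin in the Heisenberg group \cite{Gaveau,BGG}. We use only its elementary properties. Taking $\kappa=0$ and noting that $c\leq1$, we have
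\begin{equation}\label{eq:W-size}
 U\leq W\leq U+\pi|\Psi| .
\end{equation}

\begin{lemma}\label{lem:subharmonic}
The function $\sqrt W$ is subharmonic in the upper half-plane.
\end{lemma}

\begin{proof}
We have
$$
 c'=\cot\kappa-\frac{\kappa}{\sin^2\kappa},\qquad c''=-\frac{2(1-c)}{\sin^2\kappa}<0,\qquad c''(0)=-\frac23,
$$
and $c\to-\infty$ at $\pm\pi$. Since $U>0$, the maximum is attained at a unique point $\kappa=\kappa(z)$. It solves $\Psi+c'(\kappa)U=0$ and depends smoothly on $z$. It follows that
$$
 W=\frac{\kappa^2}{\sin^2\kappa}U,\qquad
 \nabla W=\kappa\nabla\Psi+c\nabla U,\qquad
 \Delta W=\kappa\Delta\Psi+c\Delta U+\frac{|\nabla\Psi+c'\nabla U|^2}{-c''U}.
$$
Introduce the vectors
$$
 X=\cos\kappa\,\nabla U+\sin\kappa\,\nabla\Psi,\qquad
 Y=-\sin\kappa\,\nabla U+\cos\kappa\,\nabla\Psi .
$$
Suppose that $\kappa\neq0$. Then $\nabla W=\kappa X/\sin\kappa$, so $|\nabla W|^2/W=|X|^2/U$. Lemma~\ref{lem:system} and substitution give
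\begin{align*}
 2U(\kappa\Delta\Psi+c\Delta U)
 &=2\kappa\nabla U\cdot\nabla\Psi+c\bigl(|\nabla U|^2-|\nabla\Psi|^2\bigr)
  =c\bigl(|X|^2-|Y|^2\bigr)-2\kappa X\cdot Y,\\
 \nabla\Psi+c'\nabla U&=\frac{(1-c)X+\kappa Y}{\sin\kappa}.
\end{align*}
The mixed terms cancel in the sum, and we obtain
$$
 2U\Delta W=c\bigl(|X|^2-|Y|^2\bigr)-2\kappa X\cdot Y+\frac{|(1-c)X+\kappa Y|^2}{1-c}
 =|X|^2+\frac{\kappa^2+c^2-c}{1-c}\,|Y|^2 .
$$
The last coefficient is nonnegative, because $c<1$ and
$$
 \kappa^2+c^2-c=\frac{\kappa(\kappa-\sin\kappa\cos\kappa)}{\sin^2\kappa}\geq0 .
$$
At a point where $\kappa=0$, we have $|\nabla W|^2/W=|X|^2/U$ and $2U\Delta W=|X|^2+2|Y|^2$ directly. In all cases $\Delta W\geq|\nabla W|^2/(2W)$, which is the inequality $\Delta\sqrt W\geq0$.
\end{proof}

Since $W$ is bounded, Lemma~\ref{lem:subharmonic} and \eqref{eq:W-size} imply
\begin{equation}\label{eq:majorant}
 \sqrt{U(x,y)}\leq P_{y-r}\bigl(\sqrt{W(\cdot,r)}\bigr)(x)\qquad(0<r<y).
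\end{equation}
Also, if $x\in I$ and $|I|\leq y$, then $F(I)\leq2y\,u(x,y)$ and $G(I)\leq2y\,v(x,y)$. Hence
\begin{equation}\label{eq:averages}
 F(I)G(I)\leq4y^2U(x,y).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
Let $x$ not be an atom of $F$ or $G$. As $r\to0^+$, the angle $\theta(x+ir;s,t)$ tends to $\pi\sgn(t-s)$ if $x$ lies between $s$ and $t$, and to zero otherwise. Thus $U(x,r)\to0$ and $\Psi(x,r)\to\pi h(x)$. By \eqref{eq:W-size}, \eqref{eq:majorant} and dominated convergence, $\sqrt U\leq\pi P_y(\sqrt{|h|})$, which is the asserted inequality. For $F=\delta_s$ and $G=\delta_t$, the ratio of its two sides is $\sin\theta/\theta$. This proves sharpness.

Let $M$ be the Hardy--Littlewood maximal operator. Taking $y=|I|$ in \eqref{eq:averages} gives $\cM_1(F,G)\leq4\pi^2(M\sqrt{|h|})^2$. The last assertion follows from the $L^2$ boundedness of $M$.
\end{proof}

\subsection{A direction with prescribed modulus}

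\begin{proposition}\label{prop:direction}
There is an absolute constant $C$ with the following property. For every modulus $\vartheta$ and every separated pair, there is a continuous real function $a$ such that
\begin{equation}\label{eq:a-class}
 |a|\leq1,\qquad|a(s)-a(t)|\leq2\vartheta(|s-t|),
\end{equation}
and
\begin{equation}\label{eq:direction}
 \cS_\vartheta(F,G)\leq C\iint\frac{a_{s,t}}{t-s}\,dF(s)\,dG(t)+C'\|K_0\|_{F,G},
\end{equation}
where $C'$ is also absolute.
\end{proposition}

\begin{proof}
Fix $y>0$ and a Borel function $b$ with $|b|\leq1$. By \eqref{eq:angle},
$$
 \int_\R b(x)\frac{e^{i\theta}\sin\theta}{(t-s)^2}\,dx
 =\frac1{t-s}\left\langle\frac{b(x)\sqrt y}{x+iy-s},\frac{\sqrt y}{x+iy-t}\right\rangle_{L^2(dx)} .
$$
The two vectors have norm at most $\sqrt\pi$ and depend continuously on $s$ and $t$. We approximate them by step functions and apply Grothendieck's inequality, see \cite{Pisier}. It states that the $\ell^\infty\to\ell^1$ norm of a matrix increases by at most an absolute factor $k_G$ when scalars are replaced by Hilbert space vectors. Therefore
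\begin{equation}\label{eq:grothendieck}
 \left|\iint\!\!\int_\R b(x)\frac{e^{i\theta}\sin\theta}{(t-s)^2}\,dx\,dF(s)\,dG(t)\right|\leq\pi k_G\|K_0\|_{F,G}.
\end{equation}
The imaginary part with $b=1$ gives
\begin{equation}\label{eq:U-line}
 \int_\R U(x,y)\,dx\leq\pi k_G\|K_0\|_{F,G}\qquad(y>0).
\end{equation}

For $r>0$, let $b_r=\sgn\Psi(\cdot,r)$ and $a_r=P_rb_r$. Then $|a_r|\leq1$ and $|a_r'|\leq1/r$. The integral formula for $\theta$ shows that $\int b_r(x)\theta(x+ir;s,t)\,dx=\pi\int_s^ta_r$. Using the real part of \eqref{eq:grothendieck}, we obtain
\begin{equation}\label{eq:Psi-line}
 \int_\R|\Psi(x,r)|\,dx\leq\pi\iint\frac{(a_r)_{s,t}}{t-s}\,dF\,dG+\pi k_G\|K_0\|_{F,G}.
\end{equation}

Consider the modulus $m_r(t)=\min(1,t/r)$. For $|I|>r$, use \eqref{eq:averages} with $y=|I|$ and then \eqref{eq:majorant}. For $2^{-j-1}r<|I|\leq2^{-j}r$, use \eqref{eq:averages} with $y=2^{-j}r$. This gives
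$$
 \cM_{m_r}(F,G)(x)\leq4\bigl(M\sqrt{W(\cdot,r)}\bigr)(x)^2+16\sum_{j\geq0}2^{-j}U(x,2^{-j}r).
$$
Integrate in $x$, and use the $L^2$ boundedness of $M$ together with \eqref{eq:W-size}, \eqref{eq:U-line} and \eqref{eq:Psi-line}. We obtain \eqref{eq:direction} for $m_r$ and $a_r$, with $C,C'$ independent of $r$. Put $m_0\equiv1$ and $a_0=a_\delta$. Since $\cM_1(F,G)=\cM_{m_\delta}(F,G)$, the same inequality holds for $r=0$.

A general modulus has the representation
$$
 \vartheta(t)=\int_{[0,\infty)}m_r(t)\,d\nu(r),
$$
where $\nu(\{0\})=\vartheta(0+)$ and $d\nu=-r\,d\vartheta'(r)$ on $(0,\infty)$. The measure $\nu$ is positive, with total mass $\sup\vartheta\leq1$. Let $a=\int a_r\,d\nu(r)$. This function is continuous, and $|a_r(s)-a_r(t)|\leq2m_r(|s-t|)$ gives \eqref{eq:a-class}. Finally, $\cM_\vartheta\leq\int\cM_{m_r}\,d\nu(r)$, so \eqref{eq:direction} follows by integration in $r$.
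\end{proof}

\section{Freezing the tangent}\label{sec:upper}

We use two known results.

First, let $\beta:\R\to\R^m$ satisfy $|\beta|\leq\Lambda$, and let $\Omega$ be smooth. Then $\Omega(\beta_{s,t})/(t-s)$ is a multiple of a normalized Calder\'on--Zygmund kernel. The multiple is controlled by $m$, $\Lambda$ and finitely many derivatives of $\Omega$ on a neighborhood of the ball of radius $\Lambda$. This is the theorem of Coifman, David and Meyer \cite{CDM}, and it follows from \cite{CMM} by Fourier expansion of $\Omega$.

Second, let $K$ be a normalized Calder\'on--Zygmund kernel and let $\mu$ be a finite complex measure. The maximal truncation $K_*\mu$ satisfies $|\{K_*\mu>A\}|\leq C\|\mu\|/A$, and the same is true of $M\mu$, see \cite[Chapter~I]{SteinHA}. Moreover, the kernel estimates give
\begin{equation}\label{eq:tail}
 \left|\int_{\R\setminus3I}K(s,t)\,d\mu(s)\right|\leq K_*\mu(x)+CM\mu(x)\qquad(x,t\in I).
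\end{equation}

\begin{proposition}\label{prop:upper}
Let $(F,G)$ be a separated pair.
\begin{enumerate}
\item Let $\beta:\R\to\R^m$ be a Borel function with $|\beta|\leq\Lambda$ and $|\beta(s)-\beta(t)|\leq\Lambda\vartheta(|s-t|)$ for $s\neq t$. Let $\Omega$ be smooth, and put
$$
 E(s,t)=\frac{\Omega(\beta_{s,t})-\Omega(\beta(s))}{t-s}.
$$
Then $\|E\|_{F,G}\leq C\cS_\vartheta(F,G)$. The constant depends only on the dimensions, $\Lambda$, and finitely many derivatives of $\Omega$ on the ball of radius $4\Lambda$. The same holds with $\beta(t)$ in place of $\beta(s)$.
\item Every normalized Calder\'on--Zygmund kernel satisfies $\|K\|_{F,G}\leq C\cS_1(F,G)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), we may assume that $\Omega$ is scalar. The version with $\beta(t)$ follows by exchanging $F$ and $G$. Fix $|f|\leq1$. For a half-open interval $Q$, let $\mu_Q=f\one_{3Q}F$. For a measure $\mu$, write $E\mu(t)=\int E(s,t)\,d\mu(s)$.

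Fix $Q$ with $F(3Q)>0$. Let $w$ be the value of $\beta$ at its center, and put
$$
 \rho=\vartheta(|Q|),\qquad
 \widetilde\beta=\one_{3Q}\frac{\beta-w}{\rho},\qquad
 \widetilde\Omega(\xi)=\frac{\Omega(w+\rho\xi)-\Omega(w)}{\rho}.
$$
Then $|\widetilde\beta|\leq2\Lambda$, and the derivatives of $\widetilde\Omega$ are bounded independently of $Q$. On $3Q\times3Q$,
$$
 E(s,t)=\rho\bigl(\widetilde K(s,t)-b(s)K_0(s,t)\bigr),\qquad
 \widetilde K(s,t)=\frac{\widetilde\Omega(\widetilde\beta_{s,t})}{t-s},\quad b=\widetilde\Omega(\widetilde\beta).
$$
By the two results above, the function
$$
 N=\widetilde K_*\mu_Q+(K_0)_*(b\mu_Q)+M(\one_{3Q}F)
$$
satisfies $|\{N>A\}|\leq|Q|/2$ for $A=C_0F(3Q)/|Q|$, with $C_0$ independent of $Q$. If $I\subset Q$ is an interval containing a point where $N\leq A$, then \eqref{eq:tail} gives
\begin{equation}\label{eq:good}
 \sup_{t\in I}|E(\mu_Q-\mu_I)(t)|\leq C\rho A,\qquad F(3I)\leq CA|I| .
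\end{equation}

Let $\operatorname{ch}(Q)$ consist of the maximal dyadic subintervals of $Q$ on which $N>A$ everywhere. Their total length is at most $|Q|/2$. If $Q'\in\operatorname{ch}(Q)$, its dyadic parent $I$ satisfies \eqref{eq:good}. Since $|E(s,t)|\leq C\rho/|Q'|$ for $t\in Q'$ and $s\in3I\setminus3Q'$, we obtain
$$
 |E(\mu_Q-\mu_{Q'})|\leq C\rho A\quad\text{on }Q'.
$$
If $t\in Q\cap\supp G$ lies in no such $Q'$, then every dyadic subinterval $I\ni t$ satisfies \eqref{eq:good}. For small $I$ we have $\mu_I=0$, so $|E\mu_Q(t)|\leq C\rho A$. Consequently,
\begin{equation}\label{eq:recursion}
 \int_Q|E\mu_Q|\,dG\leq C\vartheta(|Q|)\frac{F(3Q)G(Q)}{|Q|}+\sum_{Q'\in\operatorname{ch}(Q)}\int_{Q'}|E\mu_{Q'}|\,dG .
\end{equation}
If $F(3Q)=0$, this holds with $\operatorname{ch}(Q)$ empty.

Iterate \eqref{eq:recursion}, starting from an interval that contains both supports. The lengths are at least halved at each step, and the supports are separated, so all terms vanish after finitely many generations. The sets $Q\setminus\bigcup\operatorname{ch}(Q)$ are pairwise disjoint and have measure at least $|Q|/2$. On such a set,
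$$
 \cM_\vartheta(F,G)\geq\vartheta(|Q|)\frac{F(3Q)G(Q)}{9|Q|^2}.
$$
Summing over the stopping intervals proves (1). For (2), use the same argument with $\rho=1$ and $N=K_*\mu_Q+M(\one_{3Q}F)$.
\end{proof}

Since $\Omega(\beta(s))$ is bounded, part (1) also gives
\begin{equation}\label{eq:upper}
 \left\|\frac{\Omega(\beta_{s,t})}{t-s}\right\|_{F,G}\leq C\bigl(\|K_0\|_{F,G}+\cS_\vartheta(F,G)\bigr).
\end{equation}

\section{From commutators to curves}\label{sec:main}

Let $\iota(w)=w/|w|^2$, so that
\begin{equation}\label{eq:iota}
 K_\Phi(s,t)=\frac{\iota\bigl((\Phi')_{s,t}\bigr)}{t-s}.
\end{equation}
Fix a smooth path $\gamma:[-1,1]\to\R^n$ with $|\gamma(0)|=|\gamma'(0)|=1$. For $0<\lambda<1$ and a Borel function $a$ with $|a|\leq1$, define
$$
 \Phi_a(t)=\int_0^t\gamma\bigl(\lambda a(x)\bigr)\,dx .
$$
If $a$ satisfies \eqref{eq:a-class} and $\lambda$ is small in terms of $\gamma$ and $L$, then $\Phi_a\in\cC(\vartheta,L)$. The choices
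$$
 \gamma(x)=(1+x)e_1,\qquad\gamma(x)=e_1+xe_2,\qquad\gamma(x)=e_1\cos x+e_2\sin x
$$
give, respectively, homeomorphisms of a line, graphs of slope at most $\lambda$, and planar curves parametrized by arclength. In each case $a=0$ gives a line.

\begin{proposition}\label{prop:lower}
There are $\lambda_0,C>0$, depending only on $\gamma$, with the following property. For $0<\lambda\leq\lambda_0$, every modulus and every separated pair, there is a continuous function $a$ satisfying \eqref{eq:a-class} such that
$$
 \cS_\vartheta(F,G)\leq\frac C\lambda\bigl(\|K_{\Phi_a}\|_{F,G}+\|K_0\|_{F,G}\bigr).
$$
\end{proposition}

\begin{proof}
Take $a$ from Proposition~\ref{prop:direction}, and write
$$
 \gamma(\lambda a)=\gamma(0)+\lambda a\gamma'(0)+\lambda^2\widetilde a .
$$
By Taylor's formula, $\widetilde a$ is a bounded Lipschitz function of $a$, uniformly in $\lambda$. So $\beta=(a,\widetilde a)$ satisfies the hypothesis of Proposition~\ref{prop:upper}, with $\Lambda$ depending only on $\gamma$.

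The differential of $\iota$ at the unit vector $\gamma(0)$ is a reflection. Hence $e=D\iota(\gamma(0))\gamma'(0)$ is a unit vector. For small $\lambda$, the functions
$$
 \Omega_\lambda(\xi,\widetilde\xi)=\lambda^{-2}\Bigl(\iota\bigl(\gamma(0)+\lambda\xi\gamma'(0)+\lambda^2\widetilde\xi\bigr)-\gamma(0)-\lambda\xi e\Bigr)
$$
have derivatives of each order bounded uniformly in $\lambda$ on the ball of radius $4\Lambda$. By \eqref{eq:iota},
$$
 K_{\Phi_a}(s,t)=\gamma(0)K_0(s,t)+\lambda e\,\frac{a_{s,t}}{t-s}+\lambda^2\,\frac{\Omega_\lambda(\beta_{s,t})}{t-s}.
$$
We solve for the middle term and apply \eqref{eq:direction} and \eqref{eq:upper}. This gives
$$
 \cS_\vartheta(F,G)\leq\frac C\lambda\bigl(\|K_{\Phi_a}\|_{F,G}+\|K_0\|_{F,G}\bigr)+C\lambda\,\cS_\vartheta(F,G).
$$
The last term is finite, and it is absorbed when $C\lambda\leq1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
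Let $\Phi\in\cC(\vartheta,L)$. Choose a smooth $\Omega$ equal to $\iota$ on $\{|w|\geq1/L\}$, and apply \eqref{eq:upper} with $\beta=\Phi'$. By \eqref{eq:iota} and Proposition~\ref{prop:lower}, every separated pair satisfies
\begin{equation}\label{eq:weight-free}
 \sup_{\Phi\in\cC(\vartheta,L)}\|K_\Phi\|_{F,G}\approx\|K_0\|_{F,G}+\cS_\vartheta(F,G).
\end{equation}
The lower bound uses only the curves $\Phi_a$ for one fixed $\gamma$ and one small $\lambda$. Put $F=f\sigma$ and $G=g\omega$, and take the supremum over admissible pairs. Lemma~\ref{lem:separated} gives \eqref{eq:main} and the restrictions to graphs and to arclength parametrizations. Proposition~\ref{prop:upper}(2) gives $\fH\lesssim\fS_1$, which is the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:universal}]
Proposition~\ref{prop:upper}(2) and Lemma~\ref{lem:separated} show that (4) implies (3). The components of $K_\Phi$ are bounded multiples of normalized Calder\'on--Zygmund kernels, so (3) implies (1) and (2). Proposition~\ref{prop:lower}, with $\gamma(x)=e_1+xe_2$ or $\gamma(x)=1+x$, shows that each of (1) and (2) implies (4).
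\end{proof}

\section{Square-Dini curves}\label{sec:dini}

From now on $p=q=2$, and $\sigma,\omega$ are supported in $[0,1]$. Define the Muckenhoupt constant $\fA$ by
$$
 \fA^2=\sup\frac{\sigma(A)\,\omega(B)}{|I|^2},
$$
where $I$ is an interval and $A,B$ are disjoint Borel subsets of $I$. Disjointness takes care of the common atoms. If $\Phi$ is bi-Lipschitz on $[0,1]$, then
\begin{equation}\label{eq:A-necessary}
 \fA\leq C_\Phi\,\fN(\Phi).
\end{equation}
To see this, we may take $I\subset[0,1]$ and $A,B$ compact. Fix $x_0\in I$, and integrate the identity
$$
 1=\bigl(\Phi(t)-\Phi(x_0)\bigr)\cdot K_\Phi(s,t)-\bigl(\Phi(s)-\Phi(x_0)\bigr)\cdot K_\Phi(s,t)
$$
over $A\times B$. This gives $\sigma(A)\omega(B)\leq C_\Phi|I|\,[K_\Phi]\sqrt{\sigma(A)\omega(B)}$, and \eqref{eq:A-necessary} follows.

\subsection{The local positive operator}

For $r>0$, let $\vartheta_r=\min(\vartheta,\vartheta(r))$ and
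$$
 \mathfrak s(r)=\sup_{|D|\leq r}\fS_{\vartheta_r}(\one_D\sigma,\one_D\omega).
$$
We use the bilinear embedding theorem of Nazarov, Treil and Volberg \cite{NTV}, see also \cite{Treil}. Let $c_Q\geq0$ be indexed by a dyadic grid. The norm of the form $\sum_Qc_Q\int_Qf\,d\sigma\int_Qg\,d\omega$ on $L^2(\sigma)\times L^2(\omega)$ is comparable to the best constant $\mathfrak T$ in
\begin{equation}\label{eq:testing}
 \int\Bigl(\sum_{Q\subset R}c_Q\,\sigma(Q)\one_Q\Bigr)^2d\omega\leq\mathfrak T^2\sigma(R)\qquad(R\text{ dyadic})
\end{equation}
and in the inequality with $\sigma,\omega$ exchanged.

\begin{lemma}\label{lem:square}
For every modulus,
$$
 \mathfrak s(r)\leq C\fA\left(\int_0^r\vartheta(t)^2\,\frac{dt}t\right)^{1/2}.
$$
\end{lemma}

\begin{proof}
Let $|D|\leq r$. By Lemma~\ref{lem:separated}(3), it suffices to treat an admissible pair $f,g$ supported in $D$. Restricting $\sigma$ and $\omega$ to the two disjoint compact sets, we may assume that $\sigma(I)\omega(I)\leq\fA^2|I|^2$ for every interval $I$. Put $F=f\sigma$ and $G=g\omega$.

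The intervals with $|I|\geq r$ contribute to $\cS_{\vartheta_r}(F,G)$ at most
$$
 \vartheta(r)\|F\|\|G\|\int_\R\frac{dx}{\max(r,\dist(x,D))^2}\leq C\vartheta(r)\fA .
$$
This is acceptable, since $\vartheta(r)^2\leq C\int_{r/2}^r\vartheta(t)^2\,dt/t$.

Each shorter interval $I$ lies in an interval $Q$ with $|Q|\leq6|I|$ from one of two fixed dyadic grids. After linearizing the two dyadic maximal functions, it remains to bound $\sum_Qc_QF(Q)G(Q)$, where
\begin{equation}\label{eq:coefficients}
 c_Q=\frac{\vartheta(|Q|)\,|E_Q|}{|Q|^2},\qquad E_Q\subset Q\ \text{pairwise disjoint},
\end{equation}
and $|Q|\leq6r$. The left side of \eqref{eq:testing} is at most
\begin{align*}
 2\sum_{Q\subset R}c_Q\,\sigma(Q)\sum_{Q'\subset Q}c_{Q'}\,\sigma(Q')\omega(Q')
 &\leq2\fA^2\sum_{Q\subset R}c_Q\,\sigma(Q)\,\vartheta(|Q|)\sum_{Q'\subset Q}|E_{Q'}|\\
 &\leq2\fA^2\sum_{\substack{Q\subset R\\|Q|\leq6r}}\vartheta(|Q|)^2\sigma(Q)
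 \leq2\fA^2\sigma(R)\sum_{2^j\leq6r}\vartheta(2^j)^2 .
\end{align*}
The last sum is at most $C\int_0^r\vartheta(t)^2\,dt/t$. The dual testing estimate is identical.
\end{proof}

\begin{remark}\label{rem:testing}
The same linearization applies to arbitrary measures on $\R$ without common atoms. It shows that, for $p=q=2$, the constant $\fS_\vartheta$ is comparable to the supremum of $\mathfrak T$ over the two grids and all coefficients of the form \eqref{eq:coefficients}.
\end{remark}

\subsection{Compactness of the remainder}

\begin{proposition}\label{prop:remainder}
Let $\Phi$ be a $C^{1,\vartheta}$ arc. Suppose that $\fA<\infty$ and $\mathfrak s(r)\to0$ as $r\to0^+$. Then $T_{\Phi,\varepsilon}-\Phi'H_\varepsilon$ converges in norm to a compact operator as $\varepsilon\to0^+$. Consequently $\fN(\Phi)<\infty$ if and only if $\fH<\infty$, and in that case $T_\Phi-\Phi'H$ is compact and $\|T_\Phi\|_{\ess}=\|H\|_{\ess}$.
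\end{proposition}

\begin{proof}
Suppose that a kernel is supported in $\{|t-s|\leq r\}$. Partitioning the line into intervals of length $r$ shows that its norm is at most $\sqrt3$ times the supremum of the norms of its restrictions to $D\times D$ with $|D|\leq3r$. We use this observation twice.

Let $E(s,t)=K_\Phi(s,t)-\Phi'(t)/(t-s)$, and let $E_\varepsilon$ have kernel $\eta(|t-s|/\varepsilon)E(s,t)$. Each $E_\varepsilon$ is Hilbert--Schmidt. The arc is $L$-bi-Lipschitz for some $L$, and $\iota(\Phi')=\Phi'$. Given a closed interval $D\subset[0,1]$ with $|D|\leq r$, extend $\Phi'|_D$ to $\R$ by its endpoint values. The extension has modulus $C\vartheta_r$. By \eqref{eq:iota} and Proposition~\ref{prop:upper}(1), we have $[E]\leq C\mathfrak s(r)$ for the pair $(\one_D\sigma,\one_D\omega)$. Lemma~\ref{lem:separated}(2) and the observation now give
$$
 \|E_{\varepsilon'}-E_\varepsilon\|\leq C\mathfrak s(3\varepsilon)\qquad(0<\varepsilon'<\varepsilon).
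$$
So $E_\varepsilon$ converges in norm to a compact operator.

The operator $T_{\Phi,\varepsilon}-\Phi'H_\varepsilon-E_\varepsilon$ has kernel
$$
 \left[\eta\Bigl(\frac{|\Phi(t)-\Phi(s)|}{\varepsilon}\Bigr)-\eta\Bigl(\frac{|t-s|}{\varepsilon}\Bigr)\right]K_\Phi(s,t).
$$
It is supported where $\varepsilon/2\leq|t-s|\leq L\varepsilon$. It is bounded by $C\vartheta(\varepsilon)/\varepsilon$, because
$$
 0\leq|t-s|-|\Phi(t)-\Phi(s)|\leq C\vartheta(|t-s|)\,|t-s| .
$$
By the observation and Lemma~\ref{lem:separated}(1), its norm is at most $C\vartheta(\varepsilon)\fA$, which tends to zero. This proves the norm convergence.

Multiplication by $\Phi'$ is an isometry from $L^2(\omega)$ into $L^2(\omega;\mathbb C^n)$. It preserves norms and essential norms, and the remaining assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dini}]
If either $\fN(\Phi)$ or $\fH$ is finite, then $\fA<\infty$ by \eqref{eq:A-necessary}. Part (1) follows from Lemma~\ref{lem:square} and Proposition~\ref{prop:remainder}.

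For (2), we start from the example of Lacey, Sawyer and Uriarte-Tuero \cite{LSU}, with the roles of the two measures exchanged. Let $\sigma$ be the natural probability measure on the middle-thirds Cantor set. For each of the $2^k$ construction intervals $I$ of length $3^{-k}$, let $z_I$ be the unique zero of the Hilbert transform of $\sigma$ in the middle third of $I$. They prove that $\fH<\infty$ for $\sigma$ and
$$
 \omega_0=\sum_{k\geq0}\ \sum_{|I|=3^{-k}}(2/9)^k\,\delta_{z_I}.
$$
We also need $\dist(z_I,\supp\sigma)>c_0|I|$, with $c_0>0$ absolute. Indeed, consider a point of the gap at distance $\epsilon|I|$ from the nearer endpoint. The mass on that side contributes at least $c\,\epsilon^{\log_32-1}(3/2)^k$ to the transform, while the mass on the other side contributes at most $C(3/2)^k$. So the transform cannot vanish when $\epsilon$ is small.

Choose $0<\epsilon_k\leq1$ with $\epsilon_k\to0$ and $\sum_k\epsilon_k\vartheta(3^{-k})^2=\infty$. Let $\omega$ be obtained from $\omega_0$ by multiplying the atoms of generation $k$ by $\epsilon_k$. Then $H:L^2(\sigma)\to L^2(\omega)$ is compact. The first $k$ generations give an operator of finite rank, and the rest has norm at most $C\sup_{j\geq k}\sqrt{\epsilon_j}$.

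Take a smooth $\varphi$ supported in $[-1,1]$ with $\varphi(0)=1$, and put
$$
 A(x)=c_1\sum_I\vartheta(|I|)\,|I|\,\varphi\Bigl(\frac{x-z_I}{c_0|I|}\Bigr).
$$
The summands are supported in distinct gaps. On the gap of $I$ we have $|A'|\leq Cc_1\vartheta(|I|)$ and $|A''|\leq Cc_1\vartheta(|I|)/|I|$, and $A'$ vanishes at its endpoints. By concavity, $A'$ has modulus $Cc_1\vartheta$ on $[0,1]$. Choose $c_1$ so small that $|A'|\leq1/2$. Then
$$
 \Phi(t)=\left(\int_0^t\sqrt{1-A'(x)^2}\,dx,\ A(t)\right)
$$
is a $C^{1,\vartheta}$ arc. Since $A=0$ on $\supp\sigma$, the second component of $K_\Phi(s,z_I)$ is positive there. For $s\in I\cap\supp\sigma$ it is at least $A(z_I)/|I|^2=c_1\vartheta(3^{-k})3^k$. As $\sigma(I)=2^{-k}$, Fatou's lemma gives
$$
 \liminf_{\varepsilon\to0^+}\|T_{\Phi,\varepsilon}1\|_{L^2(\omega)}^2
 \geq c_1^2\sum_k2^k\epsilon_k\Bigl(\frac29\Bigr)^k\vartheta(3^{-k})^2\Bigl(\frac32\Bigr)^{2k}
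 =c_1^2\sum_k\epsilon_k\vartheta(3^{-k})^2=\infty .\qedhere
$$
\end{proof}

\section{Generic curves and essential norms on Lipschitz curves}\label{sec:generic}

\begin{proof}[Proof of Theorem~\ref{thm:generic}(1)]
The regular $C^1$ embeddings form an open subset of $C^1([0,1];\R^n)$. On this set, $[K_\Phi]$ is a supremum of continuous functions of $\Phi$, so each set $\{[K_\Phi]\leq N\}$ is relatively closed. It suffices to show that $\fS_1<\infty$ if one of these sets contains a $C^1$ ball, say with center $\Phi_0$ and radius $2\delta$.

By the uniform continuity of $\Phi_0'$, there is $r>0$ with the following property. For each closed interval $D\subset[0,1]$ with $|D|\leq r$, some $\Phi_1$ within $\delta$ of $\Phi_0$ has a constant derivative $w\neq0$ on $D$. For small $\lambda$ and continuous $a$ with $|a|\leq1$, the curve
$$
 \Phi(t)=\Phi_1(t)+\lambda w\int_0^ta(x)\,dx
$$
lies in the ball. On $D\times D$ we have $|w|K_\Phi=K_{\Phi_a}$, where $\Phi_a$ is defined by $\gamma(x)=(1+x)w/|w|$. The choice $a=0$ is included. Proposition~\ref{prop:lower} and Lemma~\ref{lem:separated}(3) therefore give $\fS_1(\one_D\sigma,\one_D\omega)<\infty$.

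Choose finitely many such intervals $D$ so that every subinterval of $[0,1]$ of length less than $r/2$ lies in one of them. This controls the intervals with $|I|<r/2$ in $\cS_1(f\sigma,g\omega)$. The longer intervals contribute at most $C_r\|f\|_{L^1(\sigma)}\|g\|_{L^1(\omega)}$. Thus $\fS_1<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}(2)]
Every $C^1$ arc parametrized by arclength is a $C^{1,\vartheta}$ arc for some modulus with $\vartheta(0+)=0$. We have $\mathfrak s(r)\leq\vartheta(r)\fS_1$ and $\fA\lesssim\fH\lesssim\fS_1$. So the first assertion follows from Proposition~\ref{prop:remainder}.

Let $\Phi\in\cC(1,L)$. By \cite[Theorem~4.3]{LSWWW}, $\|T_\Phi\|_{\ess}$ is the limit, as $r\to0^+$, of the supremum of the norms of the compressions of $T_\Phi$ to cubes in $\R^n$ of side at most $r$. The preimage of such a cube lies in an interval $D$ of length at most $L\sqrt n\,r$. Applying Theorem~\ref{thm:main} to $(\one_D\sigma,\one_D\omega)$ gives $\|T_\Phi\|_{\ess}\lesssim\fV_0$.

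For the reverse inequality, assume that $\fV_0>0$. By Lemma~\ref{lem:separated}(3), there are admissible pairs $f_k,g_k$, supported in intervals $D_k$ with $|D_k|\to0$, such that $\cS_1(f_k\sigma,g_k\omega)\geq\fV_0/5$. We may assume that the intervals $D_k$ converge to a point $x_0$.

We first remove this point. Suppose that $\sigma(\{x_0\})>0$. Since $\fH<\infty$, the function $|t-x_0|^{-1}\one_{\{t\neq x_0\}}$ belongs to $L^2(\omega)$. The form $\cS_1$ is sublinear in each argument, and $\cS_1(\delta_s,\delta_t)=3/|t-s|$. So the atom of $\sigma$ at $x_0$ contributes at most
$$
 3\,\sigma(\{x_0\})^{1/2}\left(\int_{D_k\setminus\{x_0\}}\frac{d\omega(t)}{|t-x_0|^2}\right)^{1/2}\to0 .
$$
An atom of $\omega$ is treated in the same way. By monotone convergence, we may thus assume that $f_k,g_k$ are supported in $\{r_k\leq|x-x_0|\leq R_k\}$, where $0<r_k<R_k\to0$, and that $F_k=f_k\sigma$ and $G_k=g_k\omega$ satisfy $\cS_1(F_k,G_k)\geq\fV_0/6$.

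Fix $\gamma(x)=(1+x)e_1$ and a small $\lambda$ depending on $L$. Proposition~\ref{prop:lower} gives functions $a_k$ with $|a_k|\leq1$, possibly zero, such that
$$
 \|K_{\Phi_{a_k}}\|_{F_k,G_k}\geq2c\,\fV_0,
$$
where $c>0$ depends only on $n$ and $L$. Changing $a_k$ on an interval of length $\ell$, within the same bound, changes each difference $\Phi_{a_k}(t)-\Phi_{a_k}(s)$ by at most $2\ell$. Each pair $(F_k,G_k)$ is separated. We can therefore pass to a subsequence such that $R_{k+1}<r_k$, and such that any change of $a_k$ on $\{|x-x_0|\leq R_{k+1}\}$ within that bound leaves the norm above $c\,\fV_0$.

Define $a=a_k$ on $\{R_{k+1}<|x-x_0|\leq R_k\}$, and $a=0$ elsewhere. Then $\Phi_a\in\cC(1,L)$ and $\|K_{\Phi_a}\|_{F_k,G_k}>c\,\fV_0$ for every $k$. Hence there are functions $\widetilde f_k$ with $|\widetilde f_k|\leq f_k$ and $\|T_{\Phi_a}\widetilde f_k\|_{L^2(\omega)}\geq c\,\fV_0$. They have disjoint supports and norm at most one, so they tend weakly to zero. Every compact operator sends them to a sequence that tends to zero in norm. Therefore $\|T_{\Phi_a}\|_{\ess}\geq c\,\fV_0$.
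\end{proof}

\end{document}
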